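\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\II}{\mathbb I}
\newcommand{\IR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathbf W}
\newcommand{\V}{\mathbf V}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mesh}{\operatorname{mesh}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\title{Menger cubes of codimension at least two are homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Menger cube, homogeneous continuum, tame open set, regular neighborhood, positional characterization}
\subjclass[2020]{54F65, 54F15, 57N45, 57Q40}

\begin{document}
\begin{abstract}
We prove that for $1\le k\le m-2$ the Menger cube $M^m_k$ is homogeneous. Moreover, every bijection between finite subsets of $M^m_k$ extends to a homeomorphism of $\IR^m$ preserving $M^m_k$. The proof rests on a uniqueness theorem for Menger sponges in PL manifolds, a higher-codimensional counterpart of the theorems of Whyburn and Cannon on Sierpi\'nski carpets. It also shows that in these dimensions Lefschetz's construction is independent of the triangulations and, when applied to a cube, gives the same compactum as Menger's.
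\end{abstract}
\maketitle

The aim of this paper is to characterize the position of the Menger cubes and to decide which of them are homogeneous.

For $0\le k<m$ the {\em Menger cube} \cite{Menger} is the intersection $M^m_k=\bigcap_iY_i$, where $Y_0=\II^m=[0,1]^m$ and $Y_i$ is a union of cubes of side $3^{-i}$. To obtain $Y_{i+1}$, cut each cube of $Y_i$ into $3^m$ equal cubes and keep those that meet its $k$-skeleton. By a theorem of \v Stanko \cite{Stanko}, $M^m_k$ contains a copy of every $k$-dimensional compact subset of $\IR^m$.

Lefschetz \cite{Lef} introduced a simplicial version of this construction. Start with a triangulation $L_0$ of a compact PL $m$-manifold $Y=Y_0$. Let $Y_{i+1}$ be the simplicial neighborhood of the $k$-skeleton of $L_i$ in the second barycentric subdivision $L_i''$, and let $L_{i+1}$ be any linear subdivision of the triangulation induced on $Y_{i+1}$. We call $\bigcap_iY_i$ a $k$-dimensional {\em Lefschetz compactum} of $Y$.

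These spaces are well understood in two ranges of dimensions. In codimension one their position was characterized by Whyburn \cite{Whyburn} and Cannon \cite{Cannon}. Banakh and Repov\v s \cite{BR1} extended these results to a uniqueness theorem for {\em dense tame open sets}, which are dense unions of vanishing families of tame open balls with disjoint closures. In \cite{BR2} they used that theorem to characterize universal meager $F_\sigma$-sets in manifolds. The cubes $M^m_{m-1}$, $m\ge2$, are not homogeneous. At the other extreme, for $m\ge 2k+1$, the cube $M^m_k$ is the universal Menger compactum $\mu^k$. It was characterized and proved homogeneous by Anderson \cite{An} for $k=1$ and by Bestvina \cite{Best} for all $k$; see also the survey \cite{CKT}. Bestvina's theory depends on the disjoint $k$-cells property, which fails in the intermediate range $k+2\le m\le 2k$.

Here the approach through tame open sets is carried over to every codimension $m-k\ge2$. Balls are replaced by regular neighborhoods of polyhedra of dimension $m-k-1$. The resulting Uniqueness Theorem~\ref{t:uniq} has a version with marked points, which gives our principal result, Theorem~\ref{t:main}:
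\begin{quote}
{\em For $1\le k<m$ the Menger cube $M^m_k$ is homogeneous if and only if $k\le m-2$, and in this case it is homogeneously embedded in $\IR^m$.}
\end{quote}

A historical comment is necessary. The assertion that $M^m_k$ is inhomogeneous in the whole range $1\le k<m\le 2k$ has been quoted in the literature and attributed to W.~Lewis. I know it only from such quotations and have not seen a proof. Theorem~\ref{t:main} contradicts it for $k+2\le m\le 2k$. The natural candidates for exceptional points are those lying on the walls of the holes. The proof of Proposition~\ref{p:approx} shows why they are not exceptional: a wall can be pulled out into a thin finger, and in codimension at least two the holes absorb the finger.

Several classical ideas enter the proof. We use Whitehead's theory of collapses \cite{Wh}, stabilization by trivial handles as in the Reidemeister--Singer theorem, and the stretching between dual skeleta due to Stallings \cite{St}. Our tameness condition is modeled on Bing's shrinking criterion, and our density condition on \v Stanko's dimension of embedding \cite{Stanko}. The position of the Menger cubes was studied earlier by Bothe \cite{Bothe}.
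\medskip

Let us fix the notation. From now on $k,n\ge1$ and $m=k+n+1$. We work in a closed PL $m$-manifold $M$, with the metric $d$ induced by a PL embedding in a Euclidean space. For the Menger cube we take $M=S^m\supset\II^m$. A {\em polyhedron} is a compact subpolyhedron of $M$, an {\em $n$-polyhedron} is one of dimension $\le n$, and a {\em body} is a compact PL $m$-submanifold of $M$. Triangulations are PL but need not be rectilinear. We write $\mathring A$ for the interior of a cell $A$, and $E(K)$ for the closure of $M\setminus K$. The group of PL homeomorphisms of $M$ is denoted by $\HH$, and $\|h\|=\sup_xd(h(x),x)$.

If $K$ is a full subcomplex of a triangulation $T$ of $M$, then a {\em $T$-neighborhood} of $K$ is its simplicial neighborhood in a first derived subdivision of $T$. It is a body. We call it {\em $\delta$-thin} if $\mesh T<\delta$. For a triangulation $T$ of any polyhedron, a PL collapse is {\em $T$-controlled} if it is a composition of collapses each of which removes a subset of a single open simplex of $T$.

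We use general position, collars, the disc theorems, and the following standard facts; see \cite[Chapters 3 and 4]{RS}, \cite[Chapter II]{Hud} and \cite{Wh}.
\begin{itemize}
\item[(R1)] If $S$ subdivides $T$, then any $T$-neighborhood of $K$ is carried onto any $S$-neighborhood of $K$ by some $h\in\HH$ preserving each simplex of $T$.
\item[(R2)] If $N$ is a $T$-neighborhood of $K$ and $P$ is a subcomplex of $T$, then there is a $T$-controlled collapse $N\cup P\searrow K\cup P$. It removes the sets $N\cap\mathring A$, where $A\in T$ and $A\not\subset K\cup P$, in the order of decreasing dimension.
\item[(R3)] The members of a finite chain of PL collapses become simplicial in a suitable, arbitrarily fine, subdivision of any given triangulation. The steps of a simplicial collapse can be performed in the order of non-increasing dimension.
\item[(R4)] For a simplex $\sigma$ of a triangulation $S$ of $M$, let $H_\sigma$ be the star of its barycenter in $S''$. Two such stars meet only if one simplex is a face of the other. Suppose that an elementary simplicial collapse $K\searrow L$ removes $\sigma$ and its free face $\tau$. Then some $h\in\HH$, supported in a prescribed neighborhood of $H_\sigma\cup H_\tau$, carries the second derived neighborhood $\bigcup_{\alpha\in K}H_\alpha$ onto $\bigcup_{\alpha\in L}H_\alpha$.
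\end{itemize}

For bodies $N,N'$ put
$$\Delta(N,N')=\inf\{\|h\|:h\in\HH,\ h(N)=N'\}\in[0,\infty].$$
By (R1), applied to a common subdivision, any two $\delta$-thin neighborhoods of a polyhedron are at distance $<2\delta$. So for polyhedra $K,L$ we can define $\Delta(K,L)$ as the limit of the distances between their $\delta$-thin neighborhoods as $\delta\to0$. For bodies the two definitions agree, by the collar theorem. Thus $\Delta$ is a pseudometric with values in $[0,\infty]$. Our main tool is its non-symmetric relative
$$\rho(K,L)=\inf\{\Delta(K\cup P,L):P\mbox{ is an $n$-polyhedron}\}.$$

The following properties are immediate and will be used without reference.
\begin{itemize}
\item $\Delta(K,N)\le\mesh T$ for a $T$-neighborhood $N$ of $K$, and $\Delta(K,hK)\le\|h\|$ for $h\in\HH$.
\item Each $h\in\HH$ acts uniformly continuously with respect to $\Delta$ and $\rho$.
\item If $W$ is a body and $\Delta(K,W)<\e$, then every sufficiently thin neighborhood of $K$ equals $h(W)$ for some $h\in\HH$ with $\|h\|<\e$.
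\item $d_H(E(K),E(L))\le\rho(K,L)\le\Delta(K,L)$, where $d_H$ is the Hausdorff distance. Here one uses that $E(K\cup P)=E(K)$ for an $n$-polyhedron $P$.
\end{itemize}

\begin{proposition}\label{p:collapse}
If $K\searrow L$, then $\Delta(K,L)\le\diam(K\setminus L)$. If the collapse is $T$-controlled, then $\Delta(K,L)\le\mesh T$.
\end{proposition}

\begin{proof}
By (R3) we may assume that the collapse is simplicial in a triangulation $S$ of arbitrarily small mesh. Let its $i$th step remove $\sigma_i$ and the free face $\tau_i$, $1\le i\le r$. In the controlled case $\mathring\sigma_i\cup\mathring\tau_i\subset\mathring A_i$ for some $A_i\in T$.

Choose small neighborhoods $O_i$ of the sets $H_{\sigma_i}\cup H_{\tau_i}$ which meet only when these sets do. Let $h_i$ be given by (R4) and supported in $O_i$. Then $h=h_r\cdots h_1$ carries the second derived neighborhood of $K$ onto that of $L$. It is supported within $2\mesh S$ of $K\setminus L$, which gives the first inequality.

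Suppose that $i<j$ and $O_i\cap O_j\ne\emptyset$. The simplices $\sigma_j,\tau_j$ belong to a complex containing neither $\sigma_i$ nor $\tau_i$. So one of them is a face of $\sigma_i$, and hence $A_j\subset A_i$. If a point is moved successively by $h_{i_1},h_{i_2},\dots$, then consecutive sets $O_{i_s}$ meet. Therefore the point stays within $2\mesh S$ of $A_{i_1}$. This gives the second inequality.
\end{proof}

A {\em bubble} on a polyhedron $K$ is an $(n+1)$-simplex $B$ of some triangulation of the pair $(M,K)$ such that $B\cap K$ is a single vertex, called the {\em base point}. Passing from $K$ to $K\cup\partial B$ amounts to adding a trivial handle of index $n$.

\begin{proposition}\label{p:bubble}
\begin{enumerate}
\item Let $F$ be a PL $(n+1)$-ball in $M$, let $F_0\subset\partial F$ be an $n$-ball, and let $v\in\mathring F_0$. Any triangulation of $M$ has subdivisions with arbitrarily small $(n+1)$-simplices $B\subset F$ such that $B\cap\partial F=\{v\}$ and $F\setminus\mathring B$ collapses both to $\partial F$ and to $F_0\cup\partial B$. In particular, if $F\cap K=F_0$, we obtain bubbles $B$ on $K$ with
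$$\Delta(K\cup\partial F,K\cup\partial B)\le2\diam F.$$
\item If the base points of two bubbles $B,B'$ on a body $W$ are joined by a path $\gamma\subset\partial W$, then
$$\Delta(W\cup\partial B,W\cup\partial B')\le2\diam B+2\diam B'+\diam\gamma.$$
\item If $B$ is a bubble on $K$, then $K$ has arbitrarily thin neighborhoods $N$, each carrying arbitrarily small bubbles $B'$ with
$$\Delta(K\cup\partial B,N\cup\partial B')\le3\diam B.$$
\end{enumerate}
\end{proposition}

\begin{proof}
1. Identify $(F,F_0)$ with $(v*\tau,v*\partial\tau)$, where $\tau$ is an $n$-simplex. Subdivide so that $v$ is a vertex and the identification is linear on simplices. Star an $(n+1)$-simplex of $F$ containing $v$ at an interior point $v_1$ near $v$. Then star an $(n+1)$-simplex of $F$ containing $v,v_1$ at an interior point $v_2$ near $v$, and so on. After $n+1$ steps we get a small simplex $B=v*\beta$ with $\beta\subset\mathring F$.

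Collapsing radially away from an interior point of $B$ gives $F\setminus\mathring B\searrow\partial F$. Next, let $\hat\beta\subset\mathring\tau$ be the projection of $\beta$ from $v$. The cone $F$ collapses to the subcone $F_0\cup(v*\hat\beta)$, and then the frustum between $\hat\beta$ and $\beta$ collapses to $\beta$. No point of $B$ is removed, so $F\setminus\mathring B\searrow F_0\cup\partial B$. The inequality follows from Proposition~\ref{p:collapse}.
\smallskip

2. Put $C=[-1,1]^m$ and $C_-=\{x\in C:x_m\le0\}$. Since $n\le m-2$, the interior of the face $x_m=1$ contains an $n$-simplex $\beta_0$ lying in the hyperplane $x_1=0$. Put $B_0=0*\beta_0$.

Write $B=v*\beta$, where $v$ is the base point. The link of $v$ in $E(W)$ is an $(m-1)$-ball, and $\beta$ is a face of a PL embedded $(m-1)$-simplex in its interior. The disc theorem and coning give a PL embedding $\varphi:C\to M$ with $\varphi^{-1}(W)=C_-$ and $\varphi(B_0)=B$. Choose $\varphi'$ for $B'$ in the same way.

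After composing $\varphi'$ with the reflection $x_1\mapsto-x_1$ if necessary, the orientations of the two charts agree along $\gamma$. The disc theorem for the pair $(M,\partial W)$ now yields $\lambda>0$ and $g\in\HH$, supported arbitrarily near $\gamma$, such that $g(W)=W$ and $g\varphi=\varphi'$ on $\lambda C$.

For $B_\lambda=\varphi(\lambda B_0)$ the set $B\setminus\mathring B_\lambda$ collapses both to $\partial B$ and to $\partial B_\lambda$. So $\Delta(W\cup\partial B,W\cup\partial B_\lambda)\le2\diam B$. The same holds for $B'$, and the inequality follows.
\smallskip

3. Let $N$ be a $T$-neighborhood of $K$, where $B$ is a subcomplex of $T$ and $\mesh T<\diam B$. Then $N\cap B$ is a derived neighborhood of the base point in $B$. Hence $F=\overline{B\setminus N}$ is a ball, $F\cap N$ is an $n$-ball in $\partial F$, and $N\cup\partial B=N\cup\partial F$. By (R2), $\Delta(K\cup\partial B,N\cup\partial B)\le\diam B$. Now apply (1).
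\end{proof}

The next proposition contains the geometric idea of the paper. A collapse may destroy a given $n$-polyhedron, but the polyhedron can be saved at the cost of finitely many bubbles.

\begin{proposition}\label{p:key}
Let $N$ be a $T$-neighborhood of $K$, let $\delta=\mesh T$, and let $P$ be an $n$-polyhedron. There is an $n$-polyhedron $R$ such that $L=K\cup R$ has the following properties.
\begin{enumerate}
\item $\Delta(N\cup P,L)\le\delta$.
\item There are $B_1,\dots,B_r$ with $\sum_i\diam B_i$ arbitrarily small, such that $B_i$ is a bubble on $L\cup\bigcup_{j<i}\partial B_j$ and $\rho(K\cup P,L\cup\bigcup_i\partial B_i)\le2\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (R2) and (R3) there is a $T$-controlled simplicial collapse $N\searrow K$ in a subdivision of $T$ containing $P$ as a subcomplex. Order its steps $(\sigma,\tau)$ by non-increasing dimension. If $\dim\sigma\ge n+1$, then neither $\sigma$ nor $\tau$ is a proper face of a simplex of $P$. So these steps can also be performed in $N\cup P$.

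Let $C$ be what remains of $N\cup P$ after the steps with $\dim\sigma\ge n+2$. Let $L$ be what remains after the subsequent steps $(\sigma_1,\tau_1),\dots,(\sigma_r,\tau_r)$ with $\dim\sigma_i=n+1$. All simplices of $L$ outside $K$ have dimension $\le n$, and (1) follows from Proposition~\ref{p:collapse}.

In passing to $C$, no simplex of dimension $\le n$ was removed. Hence the polyhedron $C'=L\cup\bigcup_i\partial\sigma_i$ contains $K\cup P$. Its simplices outside $K$ have dimension $\le n$, so $\rho(K\cup P,C')=0$.

Write $\sigma_i=v_i*\tau_i$. Since $n\ge1$, no vertex has been removed, and $v_i\in L$. Choose $B_i\subset\sigma_i$ by Proposition~\ref{p:bubble}(1) with $F_0=v_i*\partial\tau_i$ and $v=v_i$. Put $C^\circ=C\setminus\bigcup_i\mathring B_i$. The $\sigma_i$ are maximal simplices of $C$, so the collapses $\sigma_i\setminus\mathring B_i\searrow\partial\sigma_i$ give $C^\circ\searrow C'$. The collapses $\sigma_i\setminus\mathring B_i\searrow(v_i*\partial\tau_i)\cup\partial B_i$, performed in the order $i=1,\dots,r$, give $C^\circ\searrow L\cup\bigcup_i\partial B_i$. Both collapses of $C^\circ$ are $T$-controlled, and (2) follows.
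\end{proof}

\begin{proposition}\label{p:triangle}
$\rho(K,K'')\le\rho(K,K')+\rho(K',K'')$ for any polyhedra $K,K',K''$.
\end{proposition}

\begin{proof}
It suffices to show that whenever $\Delta(K,L)<\e$ and $P$ is an $n$-polyhedron, there is an $n$-polyhedron $R$ with $\Delta(K\cup P,L\cup R)<\e$.

Take $\delta>0$ with $\Delta(K,L)+4\delta<\e$. Let $N,N'$ be $\delta$-thin neighborhoods of $K,L$, the first taken in a triangulation containing $P$ as a subcomplex. Then $N'=h(N)$ with $\|h\|<\e-2\delta$. By (R2), $\Delta(K\cup P,N\cup P)\le\delta$. Also $\Delta(N\cup P,N'\cup hP)\le\|h\|$. Finally, Proposition~\ref{p:key}(1) gives $R$ with $\Delta(N'\cup hP,L\cup R)\le\delta$.
\end{proof}

We can now define the objects to be classified. Let $\W=(W_i)_{i\ge0}$ be an increasing sequence of bodies such that $X=\bigcap_iE(W_i)$ is non-empty. For $h\in\HH$ and a polyhedron $K$ put
$$h\W=(hW_i)_{i\ge0}\quad\mbox{and}\quad\rho(K,\W)=\limsup_{j\to\infty}\rho(K,W_j).$$
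Note that $d_H(E(K),X)\le\rho(K,\W)$. We call $\W$ a {\em Menger sequence}, and $X$ its {\em sponge}, if the following conditions hold for every $\e>0$.
\begin{itemize}
\item[(M1)] {\em Tameness.} For all large $i$ and then for every $\eta>0$ there is $t\in\HH$ with $\|t\|<\e$ and $\rho(W_i,t\W)<\eta$.
\item[(M2)] {\em Density.} $M$ has a triangulation of mesh $<\e$ whose $n$-skeleton misses $X$.
\item[(M3)] {\em Stability.} For all large $i$, every sufficiently small bubble $B$ on $W_i$ satisfies $\rho(W_i\cup\partial B,\W)<\e$.
\end{itemize}
Condition (M1) says that a small homeomorphism makes all late holes arbitrarily thin. It implies $\rho(W_i,\W)\to0$. By uniform continuity, $h\W$ is again a Menger sequence for each $h\in\HH$. The complements of sponges are our substitute for dense tame open sets.

\begin{proposition}\label{p:classical}
Let $(Y_i)$ be given by Menger's construction in $\II^m\subset S^m$, or by Lefschetz's construction in a non-empty body $Y_0\subset M$. Then the bodies $W_i=E(Y_i)$ form a Menger sequence with $\rho(W_0,\W)<\infty$.
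\end{proposition}

\begin{proof}
Let $L_i$ be the given complex of cubes or simplices on $Y_i$. We have $\mesh L_i\le c\theta^i$, where $\theta=m/(m+1)$ and $c$ depends only on $L_0$. Let $f_i:Y_i\to[0,1]$ be linear on the simplices of the barycentric subdivision $L_i'$, equal to $1$ at the barycenters of cells of dimension $\le k$, and equal to $0$ at the other barycenters. Then $f_i^{-1}(1)$ is the $k$-skeleton of $L_i$, and $P_i=f_i^{-1}(0)$ is the dual skeleton, of dimension $n$.

In both constructions $Y_{i+1}$ is a derived neighborhood of the $k$-skeleton in $L_i'$; for cubes it is $f_i^{-1}[\frac13,1]$. The body $W_{i+1}$ is the union of $W_i$ and the complementary derived neighborhood of $P_i$ in $Y_i$. So there is an $L_i'$-controlled collapse $W_{i+1}\searrow W_i\cup P_i$, and
\begin{equation}\label{eq:step}
\rho(W_i,W_{i+1})\le\Delta(W_i\cup P_i,W_{i+1})\le c\theta^i.
\end{equation}
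Consequently $\rho(W_i,\W)\le c\theta^i/(1-\theta)$.

To check (M1), fix $i$ and $\eta$, and choose $l>i$ with $c\theta^l/(1-\theta)<\eta/2$. We redo the steps $j=i,\dots,l-1$ successively, with thinner holes. At step $j$ replace $Y_{j+1}$ by $f_j^{-1}[s_j,1]$. Here $s_j>0$ is so small that $f_j^{-1}[0,s_j]$ is a derived neighborhood of $P_j$ in a subdivision of $L_j'$ of mesh $<\eta/(2l)$. Then the new value of $\rho(W_j,W_{j+1})$ is less than $\eta/(2l)$.

The replacement is effected by a PL homeomorphism $t_j$ of $Y_j$ which preserves each cell of $L_j$ and is affine on each cell of $L_{j+1}$. For simplices, $t_j$ is the canonical isomorphism between two derived subdivisions of $L_j'$. For cubes, it is a product of homeomorphisms of $\II$ which shrink the middle thirds of the current intervals. Thus $t_j$ carries the later stages to the stages of a construction of the same kind, with boxes in place of cubes. The bound $c\theta^j$ for the meshes survives, because every step still includes a barycentric subdivision or at least halves all edges of the boxes.

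By the Alexander trick, $t_j$ is PL isotopic to the identity through homeomorphisms preserving the cells of $L_j$. So it extends, over an outer collar of $Y_j$, to an element of $\HH$ with $\|t_j\|\le2c\theta^j$. The composition $t=t_{l-1}\cdots t_i$ satisfies $\|t\|\le2c\theta^i/(1-\theta)$. Using \eqref{eq:step} for the steps $j\ge l$, we get $\rho(W_i,t\W)<\eta$.

To check (M2), take a fine triangulation of $M$ whose $n$-skeleton misses the $k$-skeleton of $L_i$. This is possible since $n+k<m$. The body $Y_{i+1}$ has an $L_i'$-controlled collapse to that $k$-skeleton. So some $h\in\HH$ with $\|h\|\le2c\theta^i$ moves $Y_{i+1}$ off the $n$-skeleton. For large $i$ the image of the triangulation under $h^{-1}$ is as required.

To check (M3), let $B$ be a small bubble on $W_i$. Its base point lies in an $(m-1)$-cell of $L_i$ contained in $\partial Y_i$. Let $F$ be the cell of $Y_i$ dual to a $k$-face of this cell. Then $F$ is an $(n+1)$-ball of diameter $\le2c\theta^i$, the set $F\cap W_i$ is an $n$-ball in $\partial F$, and $\partial F\subset W_i\cup P_i$. For sufficiently small $B$, Proposition~\ref{p:bubble}(1,2) gives $\Delta(W_i\cup\partial B,W_i\cup\partial F)\le8c\theta^i$. By \eqref{eq:step},
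$$\rho(W_i\cup\partial B,\W)\le9c\theta^i+\rho(W_{i+1},\W),$$
and the right-hand side tends to zero.
\end{proof}

In the next four propositions $\W$ is a Menger sequence and $K$ is a polyhedron. The first two extend (M1) and (M3) from the bodies $W_i$ to arbitrary polyhedra.

\begin{proposition}\label{p:thin}
If $\rho(K,\W)<\e$, then for every $\eta>0$ there is $t\in\HH$ with $\|t\|<\e$ and $\rho(K,t\W)<\eta$.
\end{proposition}

\begin{proof}
Take $\e'$ with $\rho(K,\W)<\e'<\e$. Choose $i$ such that $\rho(K,W_i)<\e'$ and (M1) holds for $i$ and $\e-\e'$. There are an $n$-polyhedron $P$ and $h\in\HH$ with $\|h\|<\e'$ such that $hW_i$ is an $\eta/2$-thin neighborhood of $K\cup P$. So $\rho(K,hW_i)<\eta/2$. By (M1), there is $t'$ with $\|t'\|<\e-\e'$ and with $\rho(W_i,t'\W)$ so small that $\rho(hW_i,ht'\W)<\eta/2$. Put $t=ht'$.
\end{proof}

\begin{proposition}\label{p:stable}
\begin{enumerate}
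\item If $B$ is a bubble on $K$, then
$$\rho(K\cup\partial B,\W)\le\rho(K,\W)+12\diam B.$$
\item If $N$ is a $\delta$-thin neighborhood of $K$ and $P$ is an $n$-polyhedron, then
$$\rho(K\cup P,\W)\le\rho(N\cup P,\W)+3\delta.$$
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $b=\diam B$ and $\e>\rho(K,\W)$. By Proposition~\ref{p:bubble}(3), there are a body $N$ with $\rho(N,\W)<\e$ and a bubble $B_1$ on $N$ of diameter $<b$ such that
$$\Delta(K\cup\partial B,N\cup\partial B_1)\le3b.$$
Choose $j$ such that (M3) holds for $j$ and $b$, and $\Delta(N\cup R,W_j)<\e$ for some $n$-polyhedron $R$.

As $n<m-1$, the set $\partial N\setminus R$ is dense in $\partial N$. So there is a small bubble $B_2$ on $N\cup R$, disjoint from $R$ and based near the base point of $B_1$. By Proposition~\ref{p:bubble}(2),
$$\Delta(N\cup\partial B_1,N\cup\partial B_2)\le5b.$$
By Proposition~\ref{p:bubble}(3), a thin neighborhood $h(W_j)$ of $N\cup R$, where $\|h\|<\e$, carries arbitrarily small bubbles $B_3$ with
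$$\Delta(N\cup R\cup\partial B_2,hW_j\cup\partial B_3)\le3b.$$
Applying (M3) to the bubble $h^{-1}(B_3)$ on $W_j$, we get $\rho(hW_j\cup\partial B_3,\W)<\e+b$. Summing up, $\rho(K\cup\partial B,\W)<\e+12b$.
\smallskip

2. In the notation of Proposition~\ref{p:key}, repeated use of (1) gives
$$\rho(K\cup P,\W)\le2\delta+12\sum_i\diam B_i+\rho(L,\W).$$
Here $\rho(L,\W)\le\delta+\rho(N\cup P,\W)$, and the sum can be made arbitrarily small.
\end{proof}

\begin{proposition}[Absorption]\label{p:absorb}
$\rho(K\cup P,\W)\le\rho(K,\W)$ for every $n$-polyhedron $P$.
\end{proposition}

\begin{proof}
Let $\e>\rho(K,\W)$. Let $N$ be a $\delta$-thin neighborhood of $K$, where $\delta$ is so small that $\rho(N,\W)<\e$. Choose $\eta<\delta$ such that $N$ contains the $3\eta$-neighborhood of $K$. By Proposition~\ref{p:thin}, there is $t$ with $\|t\|<\e$ such that the Menger sequence $\V=t\W$ satisfies $\rho(N,\V)<\eta$.

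By (M2), there is a triangulation $T_0$ of mesh $<\eta$ whose $n$-skeleton lies in the interior of $V_j$ for all large $j$. Fix such a $j$ with $\rho(N,V_j)<\eta$ and $\rho(V_j,\V)<\eta$. There are an $n$-polyhedron $R$ and $h\in\HH$ with $\|h\|<\eta$ such that $N'=h(V_j)$ is an $\eta$-thin neighborhood of $N\cup R$. Note that $\rho(N',\V)<2\eta$.

The triangulation $T=h(T_0)$ has mesh $<3\eta$. Let $J$ be the union of its $n$-skeleton and all its simplices meeting $K$. Then $J$ lies in the interior of $N'$. The dual complex $J^*$, spanned in the barycentric subdivision by the barycenters of the simplices not in $J$, has dimension $\le k$. By general position, an arbitrarily small homeomorphism fixed on $J$ moves $P$ off $J^*$. Stretching along the join lines from $J^*$ to $J$, inside the simplices of $T$, then moves it into $N'$. We obtain $g\in\HH$ with $\|g\|<4\eta$, $g|K=\id$ and $gP\subset N'$.

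Using Proposition~\ref{p:stable}(2) twice, we get
$$
\begin{aligned}
\rho(K\cup P,\V)&\le4\eta+\rho(K\cup gP,\V)\le4\eta+3\delta+\rho(N\cup gP,\V)\\
&\le4\eta+3\delta+\rho(N\cup R\cup gP,\V)\le7\eta+3\delta+\rho(N',\V)<12\delta.
\end{aligned}
$$
Hence $\rho(K\cup P,\W)<\e+12\delta$. Let $\delta\to0$ and then $\e\to\rho(K,\W)$.
\end{proof}

To move points we shall need a uniform form of local connectedness. An open set $U\subset M$ is {\em $(a,b)$-connected} if any two points of $U$ at distance $<a$ are joined in $U$ by a path of diameter $<b$.

\begin{proposition}\label{p:lc}
For every $\e>0$ there is $\delta>0$ such that $M\setminus K$ is $(\delta,\e)$-connected for every polyhedron $K$ with $\rho(K,\W)<\delta$.
\end{proposition}

\begin{proof}
We first make the following observation.
\begin{itemize}
\item[$(*)$] If $\rho(K,L)<\eta$ and one of the sets $M\setminus K$, $M\setminus L$ is $(a,b)$-connected, then the other is $(a-3\eta,b+3\eta)$-connected.
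\end{itemize}
Indeed, for some $n$-polyhedron $P$, any sufficiently thin neighborhoods of $K\cup P$ and of $L$ are related by a homeomorphism $h$ with $\|h\|<\eta$. Since $n\le m-2$, paths can be moved off $P$ by arbitrarily small moves. A path missing a polyhedron can be pushed off its $T$-neighborhood, inside the simplices of $T$, keeping fixed the end points if they already lie outside it. So we may transport two given points by $h^{\pm1}$, join them, and transport the path back. This proves $(*)$.

Choose $i$ for which (M1) holds with $\e/10$. The set $M\setminus W_i$ is the interior of a compact manifold, so it is $(\delta_0,\e/10)$-connected for some $\delta_0>0$. Take $\eta<\min\{\delta_0/6,\e/10\}$ and $t$ with $\|t\|<\e/10$ and $\rho(W_i,t\W)<\eta$. By $(*)$, the sets $M\setminus tW_j$ are $(\delta_0/2,4\e/10)$-connected for large $j$. Since $t$ is uniformly continuous, the sets $M\setminus W_j$ are then $(\delta_1,6\e/10)$-connected, with $\delta_1>0$ independent of $j$. By $(*)$ again, any $\delta<\min\{\delta_1/4,\e/10\}$ is as required.
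\end{proof}

The distance between two Menger sequences is defined by
$$D(\W,\W')=\inf_K\big(\rho(K,\W)+\rho(K,\W')\big),$$
where $K$ runs over all polyhedra. It is symmetric and is not smaller than the Hausdorff distance between the sponges.

Fix $r\ge0$. A {\em marked sequence} $\xi=(\W,x_1,\dots,x_r)$ is a Menger sequence together with $r$ distinct points of its sponge. The group $\HH$ acts on marked sequences. We let $D(\xi,\xi')$ be the maximum of $D(\W,\W')$ and the numbers $d(x_a,x_a')$, $1\le a\le r$.

\begin{proposition}\label{p:approx}
For every marked sequence $\xi'$ and $\e>0$ there is $\delta=\delta(\xi',\e)\in(0,\e]$ with the following property. If $D(\xi,\xi')<\delta$, then for every $\eta>0$ there is $t\in\HH$ with $\|t\|<\e$ and $D(\xi,t\xi')<\eta$. For $r=0$ one can take $\delta=\e$.
\end{proposition}

\begin{proof}
For $r=0$ put $\delta=\e$. For $r>0$ we may assume that the points $x_a'$ are more than $3\e$ apart. Take $\delta_0$ from Proposition~\ref{p:lc} for $\W'$ and $\e/4$, and put $\delta=\min\{\delta_0,\e\}/4$.

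Let $D(\xi,\xi')<\delta$ and $\eta<\delta$. There are a polyhedron $L$ and numbers $b,b'$ with $\rho(L,\W)<b$, $\rho(L,\W')<b'$ and $b+b'<\delta$. For large $j$ there is an $n$-polyhedron $P$ with $\Delta(L\cup P,W_j)<b$. By Proposition~\ref{p:absorb}, $\rho(W_j,\W')\le b+\rho(L\cup P,\W')<\delta$. So for a suitable $j$ the body $K=W_j$ satisfies
$$\rho(K,\W)<\eta/3\quad\mbox{and}\quad\rho(K,\W')<\delta.$$
By Proposition~\ref{p:thin}, there are $t_s\in\HH$ with $\|t_s\|<\delta$ and $\rho(K,t_s\W')\to0$ as $s\to\infty$. If $r=0$, take $t=t_s$ with $s$ large.

Let $r>0$. Passing to a subsequence, we may assume that $t_s(x_a')$ converges to a point $y_a$ for each $a$. Then $y_a\in E(K)$. Choose $z_a\in M\setminus K$ with $z_a\ne y_a$ and $d(z_a,x_a)<\eta/3$. Since $d(y_a,z_a)<3\delta<\delta_0$, there is a PL arc $\gamma_a$ from $y_a$ to $z_a$ of diameter $<\e/3$ with $\gamma_a\setminus\{y_a\}\subset M\setminus K$. These arcs are pairwise disjoint. Let $\Gamma$ be the union of those $\gamma_a$ for which $y_a\in\partial K$.

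We construct $g\in\HH$, supported in disjoint neighborhoods of the arcs of diameter $<\e/2$. If $y_a\notin K$, then near $\gamma_a$ we let $g$ take $y_a$ to $z_a$ and fix $K$. If $y_a\in\partial K$, let $F_a$ be a derived neighborhood of $\gamma_a$ in $E(K)$, taken in a very fine triangulation common to all $a$. It is an $m$-ball meeting $K$ in an $(m-1)$-ball around $y_a$. Near $\gamma_a$ we let $g$ push $K$ across this ball onto $K\cup F_a$, sending $y_a$ to a point of $\partial F_a\setminus K$ within $\eta/3$ of $z_a$.

By (R2) we can ensure that $\Delta(gK,K\cup\Gamma)<\eta/3$. Since $n\ge1$, the set $\Gamma$ is an $n$-polyhedron. Proposition~\ref{p:absorb} therefore gives
$$\rho(gK,\W)<\eta/3+\rho(K\cup\Gamma,\W)<2\eta/3.$$
The homeomorphism $g$ does not depend on $s$. Hence $\rho(gK,gt_s\W')\to0$ and $gt_s(x_a')\to g(y_a)$, where $d(g(y_a),x_a)<2\eta/3$. Also $\|gt_s\|<\e/2+\delta<\e$. So $t=gt_s$ works for large $s$.
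\end{proof}

The absorption of $\Gamma$ has no analogue for Sierpi\'nski carpets, where $n=0$. This accounts for the special role of their peripheral points.

The following two theorems will be proved together.

\begin{theorem}[Uniqueness Theorem for Menger Sponges]\label{t:uniq}
Let $X,X'$ be the sponges of Menger sequences $\W,\W'$ in $M$. If $D(\W,\W')<\e$, then there is a homeomorphism $h:M\to M$ with $h(X')=X$ and $\|h\|<2\e$.
\end{theorem}

\begin{theorem}[Homogeneity Theorem for Menger Sponges]\label{t:hom}
Let $x_1',\dots,x_r'$ be distinct points of a sponge $X\subset M$, and let $\e>0$. If points $x_1,\dots,x_r\in X$ are sufficiently close to $x_1',\dots,x_r'$, respectively, then there is a homeomorphism $h:M\to M$ with $h(X)=X$, $\|h\|<2\e$, and $h(x_a')=x_a$ for all $a$.
\end{theorem}

\begin{proof}
Let $\xi,\xi'$ be marked sequences with $D(\xi,\xi')<\delta(\xi',\e)$. It suffices to find a homeomorphism $h$ with $\|h\|<2\e$ which carries the sponge and the marked points of $\xi'$ to those of $\xi$.

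We construct $\alpha_l,\beta_l\in\HH$ and positive numbers $a_l,b_l$, starting from $\alpha_0=\beta_0=\id$ and $b_0=\e$. Suppose that $\alpha_l,\beta_l,b_l$ are given and
$$D(\alpha_l\xi,\beta_l\xi')<\delta(\beta_l\xi',b_l).$$
Choose $a_l>0$. By Proposition~\ref{p:approx}, there is $\beta_{l+1}=t\beta_l$ with $\|t\|<b_l$ and
$$D(\alpha_l\xi,\beta_{l+1}\xi')<\delta(\alpha_l\xi,a_l).$$
Now choose $b_{l+1}>0$. By the same proposition with the roles exchanged, there is $\alpha_{l+1}=t'\alpha_l$ with $\|t'\|<a_l$ and
$$D(\alpha_{l+1}\xi,\beta_{l+1}\xi')<\delta(\beta_{l+1}\xi',b_{l+1}).$$
This completes the inductive step.

The number $a_l$ is chosen freely after $\alpha_l$ is known, and $b_{l+1}$ after $\beta_{l+1}$ is known. By the Inductive Convergence Criterion \cite[6.1.2]{vM}, we can take them so small that both sequences converge uniformly to homeomorphisms $\alpha,\beta$ of $M$. We also require $\sum_{l\ge0}(a_l+b_{l+1})<\e$.

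Since $D(\alpha_l\xi,\beta_l\xi')<b_l\to0$, we have $d_H(\alpha_lX,\beta_lX')\to0$ and $d(\alpha_lx_a,\beta_lx_a')\to0$. Thus $\alpha(X)=\beta(X')$ and $\alpha(x_a)=\beta(x_a')$. The homeomorphism $h=\alpha^{-1}\beta$ satisfies $\|h\|\le\|\alpha\|+\|\beta\|<2\e$.
\end{proof}

Recall that two subsets of $M$ are {\em ambiently homeomorphic} if a homeomorphism of $M$ carries one onto the other.

\begin{corollary}\label{c:char}
Let $1\le k\le m-2$.
\begin{enumerate}
\item Any two $k$-dimensional Lefschetz compacta of a body $Y\subset M$ are ambiently homeomorphic. For $Y=\II^m\subset S^m$ they are ambiently homeomorphic to $M^m_k$.
\item A compact subset of $S^m$ is ambiently homeomorphic to $M^m_k$ if and only if it is ambiently homeomorphic to the sponge of a Menger sequence whose bodies are regular neighborhoods of polyhedra of dimension $\le m-k-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
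In (1), Proposition~\ref{p:classical} shows that $\rho(E(Y),\W)<\infty$ for all sequences in question. In (2), note that a body $W$ is a regular neighborhood of an $n$-polyhedron if and only if $\rho(\emptyset,W)<\infty$. By \eqref{eq:step}, this holds for all bodies in Menger's construction, since the first of them is a ball. Every sequence as in (2) satisfies $\rho(\emptyset,\W)<\infty$. So in both cases the distances $D$ are finite, and Theorem~\ref{t:uniq} applies.
\end{proof}

Every compact PL manifold is a body in its double, so the first statement covers Lefschetz compacta of all compact PL $m$-manifolds. We now come to the principal result.

\begin{theorem}[Characterization of Homogeneous Menger Cubes]\label{t:main}
For $1\le k<m$ the following conditions are equivalent:
\begin{enumerate}
\item $k\le m-2$;
\item every bijection between finite subsets of $M^m_k$ extends to a homeomorphism $h:\IR^m\to\IR^m$ with $h(M^m_k)=M^m_k$;
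\item $M^m_k$ is homogeneous.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and put $X=M^m_k\subset S^m$. By Proposition~\ref{p:classical} and Theorem~\ref{t:hom}, the homeomorphism group of the pair $(S^m,X)$ has open orbits in the space of ordered $r$-tuples of distinct points of $X$.

We check that this space is connected. The intersections of $X$ with the $2$-faces of the cubes of the construction are Sierpi\'nski carpets if $k=1$ and squares if $k\ge2$. Their union is dense in $X$, and any two of them are joined by a chain in which consecutive members share a segment. Hence no finite set separates $X$. Changing the entries of a tuple one at a time, we see that the space of tuples is connected.

So there is only one orbit. Since $\dim X\le m-2$, the open set $S^m\setminus X$ is connected. After composing with a homeomorphism supported in this set, we may assume that the point at infinity is fixed. This proves (2).

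The implication $(2)\Rightarrow(3)$ is trivial. For $(3)\Rightarrow(1)$ we use a theorem of Prajs \cite{Prajs}: a homogeneous continuum in $\IR^m$ containing an $(m-1)$-cube is an $(m-1)$-manifold. The continuum $M^m_{m-1}$ properly contains the sphere $\partial\II^m$, so it is not an $(m-1)$-manifold and hence is not homogeneous.
\end{proof}

For example, $M^4_2$ is a homogeneous two-dimensional Peano continuum in $\IR^4$. It is neither a surface nor a $\mu^2$-manifold, because it properly contains a $2$-sphere and $\mu^2$ does not embed in $\IR^4$.

Three questions remain open here. Corollary~\ref{c:char} refers to the ambient manifold, whereas the characterizations of Anderson and Bestvina do not.

\begin{problem}
Find an intrinsic topological characterization of $M^m_k$ for $k+2\le m\le2k$.
\end{problem}

\begin{problem}
In which dimensions does the stability condition {\rm(M3)} follow from {\rm(M1)} and {\rm(M2)}?
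\end{problem}

The uniqueness theorems of \cite{BR1} and \cite{BR2} hold also in Hilbert cube manifolds, which our PL arguments do not cover.

\begin{problem}
Do Theorems~\ref{t:uniq} and \ref{t:hom} have analogues for sponges of finite codimension in Hilbert cube manifolds?
\end{problem}

\end{document}
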